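# THE BOX-COUNTING LAW OF THE TWO-DIMENSIONAL ISING WALL AT ALL SCALES AND ALL TEMPERATURES $T\le T_c$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, up to absolute constants, the number of boxes of any size that meet an instantaneous domain wall of the nearest-neighbour Ising model on the square lattice. The estimate is uniform in the temperature $T\le T_c$ and in the system size $N$. It fails with probability exponentially small in $N/\xi$, where $\xi$ is the correlation length. The wall has dimension $11/8$ below $\xi$ and dimension $1$ above it, and its length per unit distance diverges like $(T_c-T)^{-3/8+o(1)}$. Between these two values, the measured dimension is asymptotically linear in $\log(T_c-T)$.

## 1. Introduction

The large-scale shape of an Ising domain wall is well understood. This paper concerns the fine structure of a single configuration. Néda and Lipi [1] applied box counting to simulated walls on scales from 1 to 100 lattice constants. They found a dimension that equals 1 at low temperature, grows about linearly with $T$, and extrapolates to $1.25$ at $T_c$. Saberi [2] later observed a similar crossover.

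Rigorous results on the spin interface cover three regimes.

- At $T_c$ the wall converges to $\mathrm{SLE}_3$ [3], which has dimension $11/8$ [4]. The lattice arm exponents are known [5, 6].
- At fixed $T<T_c$ it is one-dimensional and converges to a Brownian bridge [7]. The estimates depend on $T$.
- When $N/\xi$ stays bounded, Feng [8] proved that its law is absolutely continuous with respect to the critical law, also in the scaling limit. The estimates depend on $N/\xi$.

For the random-cluster model, Duminil-Copin and Manolescu [9] extended Kesten's near-critical theory [10]. D'Alimonte and Manolescu [11] described long clusters on scales above $\xi$, uniformly in $T$. For independent percolation, the lengths of diffusion fronts and of near-critical interfaces were found in [12, 13].

These results do not give the box count of a spin wall when $1\ll\xi\ll N$, and this is the regime in which the measured dimension varies with temperature. We prove one estimate for all regimes. For $1\le\xi\le N$ it says that the number of boxes of side $r$ meeting the wall is

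$$
\frac N\xi\Big(\frac\xi r\Big)^{11/8+o(1)}\quad(r\le\xi),\qquad\qquad \text{of order }\frac Nr\quad(r\ge\xi).
$$

The main new tool is the stability of spin arm probabilities below the correlation length (Proposition 4).

## 2. The Method

**The model.** Spins $\sigma_x=\pm1$ on $\mathbb Z^2$ have weight $\exp(\beta\sum_e\sigma_e)$, where $\sigma_e=\sigma_x\sigma_y$ for a nearest-neighbour edge $e=xy$, and $\beta=1/T\ge\beta_c$. We write $\mu_V^\zeta$ for the measure in the interior of $V$ with boundary spins $\zeta$.

Distances are in the sup norm, $\Lambda_n(z)=z+[-n,n]^2$ and $\Lambda_n=\Lambda_n(0)$. Radii are rounded down to integers. The letters $c,C$ denote positive absolute constants, and $f\asymp g$ means $cg\le f\le Cg$. Put

$$
\xi=\frac1{\beta-\beta_c},\qquad \ell=\min\{N,\max(1,\xi)\}.
$$

Near $\beta_c$, the number $\xi$ is comparable to the correlation length.

Let $\mathbb P$ be the Ising measure in the strip $[0,N]\times\mathbb R$, $N\ge2$. The spins on both sides of the strip are $+$ at heights $\ge1$ and $-$ at heights $\le0$.

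To draw interfaces, add a vertex with fixed spin $-$ at the centre of each face and join it to the four corners. In each triangle carrying both signs, join the midpoints of the two edges whose ends disagree. This produces disjoint simple curves, the boundaries of the nearest-neighbour $+$ clusters.

The **wall** $\gamma$ is the curve from $(0,\frac12)$ to $(N,\frac12)$. Its length $|\gamma|$ is the number of lattice edges it crosses. Let $\mathcal N(r)$ be the number of $r$-squares $z+[0,r]^2$, $z\in r\mathbb Z^2$, that meet $\gamma$. Then $|\gamma|\asymp\mathcal N(1)\asymp \mathcal N(4)$.

**Arms.** The number of interface arcs crossing an annulus is even. For $j=2,4$, let $A_j(z;r,R)$ be the event that at least $j$ arcs cross the annulus between $\partial\Lambda_r(z)$ and $\partial\Lambda_R(z)$. Equivalently, there are $j$ alternating spin arms, where the $-$ arms may use diagonal steps.

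For $r\ge4$ and $R\ge2r$, let $\pi_j^\beta(r,R)$ be the probability of this event on the torus of side $8R$. If $R<2r$, the event is taken to be certain and $\pi_j^\beta=1$. An inner radius below 4 is replaced by 4. Write $\pi_j=\pi_j^{\beta_c}$ and

$$
m(r,R)=(R/r)^2\,\pi_2(r,R).
$$

**Known results.** Let $\phi$ denote the random-cluster (FK) measure with $q=2$ and $p=1-e^{-2\beta}$. Superscripts $0$ and $1$ mean free and wired boundary conditions. We use the FKG inequality, comparison of boundary conditions, duality and the Edwards–Sokal coupling [14].

For the rest of this section $\beta\le\beta_c+1$, and $\varepsilon_0>0$ is a small absolute constant.

**(K1)** For $r\le s\le R$ we have $\pi_j(r,s)\pi_j(s,R)\asymp\pi_j(r,R)$. As $R/r\to\infty$,
$$\pi_2(r,R)=(r/R)^{5/8+o(1)},\qquad \pi_4(r,R)=(r/R)^{21/8+o(1)}.$$
See [5, Theorem 1.2, Proposition 5.5] and [6, Theorem 1.1, Sections 3 and 6]. Lemma 1 below transfers these statements from the plane to the torus.

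**(K2)** A rectangle of bounded aspect ratio and size at most $10\xi$ has an open crossing in a given direction with probability bounded below, uniformly in its FK boundary condition. The same holds for dual crossings [15, Theorem 1.3].

**(K3)** For $n\le\varepsilon_0\xi$ and an edge $e$ at the origin, $\phi^1_{\Lambda_n}(\omega_e)-\phi^0_{\Lambda_n}(\omega_e)\le C/n$. See [9, Theorem 1.6(iii)] and [16].

**(K4)** For $s\le n\le\varepsilon_0\xi$ and any boundary condition on $\Lambda_{2n}$, four alternating open and dual arms join $\partial\Lambda_s$ to $\partial\Lambda_n$ with probability at most $C(s/n)^{1+c}$. See [8, Appendix A] and [9, Proposition 2.9].

**(K5)** At the dual parameter $p^*$ and for $n\ge C\xi$, we have $\phi^1_{\Lambda_{2n},p^*}(\Lambda_n\leftrightarrow\partial\Lambda_{2n})\le e^{-cn/\xi}$. See [9, Proposition 2.13] and, for this form, [11, Section 2.2].

By (K1),

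$$
m(r,s)\,m(s,R)\asymp m(r,R),\qquad c(R/r)^{4/3}\le m(r,R)\le C(R/r)^{3/2}. \tag{1}
$$

Multiplying a radius by a bounded factor changes $\pi_j$ and $m$ by a bounded factor.

**Mixing.** The first lemma is of a standard type. We include a proof because we need it away from $T_c$.

**Lemma 1.** *If $n\le\varepsilon_0\xi$ and $A$ depends on the spins in $\Lambda_n$, then $\mu^\zeta_{\Lambda_{2n}}(A)\le C\mu^{\zeta'}_{\Lambda_{2n}}(A)$ for all $\zeta,\zeta'$.*

*Proof.* Bounded $n$ is trivial. Let $Z(\zeta,s)$ be the partition function of the annulus with spins $\zeta$ on $\partial\Lambda_{2n}$ and $s$ on $\partial\Lambda_n$. Then $Z(\zeta,s)=Z(+,+)\phi(D)$. Here $\phi$ is wired on both boundaries, and $D$ is the event that no open path joins opposite boundary spins.

Let $D_1$ forbid such paths in $\{|x|\ge7n/4\}$, and let $D_2$ forbid them in $\{|x|\le5n/4\}$. Dual circuits in these two regions, together with $D_1\cap D_2$, imply $D$. So FKG and (K2) give $\phi(D)\ge c\phi(D_1)\phi(D_2)$.

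Let $\phi'$ be the measure on $\{n\le|x|\le7n/4\}$ that is wired inside and free outside. Comparison of boundary conditions gives $\phi(D)\le\phi(D_1)\phi'(D_2)$. Conditioning on the outermost dual circuit in $\{5n/4<|x|<7n/4\}$ gives $\phi(D_2)\ge c\phi'(D_2)$.

Hence $Z(\zeta,s)$ is comparable to a function of $\zeta$ times a function of $s$. The claim follows. ∎

In particular, for $R\le\varepsilon_0\xi$ and any measure that is Gibbs inside $\Lambda_{2R}(z)$,

$$
P\big(A_j(z;r,R)\mid\text{spins outside the interior of }\Lambda_{2R}(z)\big)\asymp\pi_j^\beta(r,R). \tag{2}
$$

**Covariances.** We split a covariance by scales, in the spirit of [9].

**Lemma 2.** *Let $|X|\le1$, and let $\mathcal F_4\supset\mathcal F_8\supset\dots\supset\mathcal F_u$ be $\sigma$-algebras. Suppose that $E[X|\mathcal F_s]$ takes values in an interval of length $C/s$. For an event $A$, put $\mathrm{Piv}_s=\{0<P(A|\mathcal F_s)<1\}$. Then*

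$$
|\mathrm{Cov}(X,1_A)|\le C'\frac{P(A)}u+C'\sum_{s=4,8,\dots,u}\frac{P(\mathrm{Piv}_s)}s .
$$

*Proof.* Put $X_2=X$ and $X_s=E[X|\mathcal F_s]$. Write
$$X-EX=\sum_s(X_{s/2}-X_s)+(X_u-EX).$$
The last term is at most $C/u$ in absolute value. The term of index $s$ is at most $C'/s$ and has conditional mean zero given $\mathcal F_s$. It contributes nothing outside $\mathrm{Piv}_s$, where $1_A$ is determined by $\mathcal F_s$. ∎

**Lemma 3.** *For $n\le\varepsilon_0\xi$, an edge $e$ at the origin and all $\zeta,\zeta'$, we have $|\mu^\zeta_{\Lambda_n}(\sigma_e)-\mu^{\zeta'}_{\Lambda_n}(\sigma_e)|\le C/n$.*

*Proof.* Assume $n\ge16$. Let $\phi=\phi^1_{\Lambda_n}$, and let $D$ be the event that no open path joins opposite spins of $\zeta$. The Edwards–Sokal coupling gives $\phi(\omega_e|D)=\frac p2(1+\mu^\zeta_{\Lambda_n}(\sigma_e))$. It therefore suffices to prove $|\mathrm{Cov}_\phi(\omega_e,1_D)|\le C\phi(D)/n$.

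Apply Lemma 2 with $\mathcal F_s$ generated by the edges outside $\Lambda_s$ and with $n/8<u\le n/4$. Its hypothesis is (K3).

Let $D_1$ forbid paths joining opposite spins outside $\Lambda_{n/2}$. Adding a dual circuit shows that $\phi(D)\ge c\phi(D_1)$. On $\mathrm{Piv}_s$ the event $D_1$ holds. Moreover, the $+$ and $-$ boundary vertices both reach $\Lambda_s$, through clusters that are distinct outside $\Lambda_s$. This forces four FK arms, so (K4) gives
$$\phi(\mathrm{Piv}_s)\le C\phi(D)(s/n)^{1+c}.$$
Summing over $s$ completes the proof. ∎

**Stability.** The next result is the analogue for Ising spin arms of Kesten's theorem [10]. We bound a logarithmic derivative, as he did. A continuity argument lets us use quasi-multiplicativity only at $T_c$.

**Proposition 4.** *There is $\varepsilon>0$ such that, for $j=2,4$ and $R\le\varepsilon\xi$,*

$$
\Big|\log\frac{\pi_j^\beta(r,R)}{\pi_j(r,R)}\Big|\le C\frac R\xi .
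$$

*Proof.* Fix $R_0\le\varepsilon_0\xi$, and suppose that

$$
\tfrac12\le\pi_j^\beta(r,R)/\pi_j(r,R)\le2\qquad\text{for }j=2,4\text{ and all }r\le R\le R_0. \tag{3}
$$

We show that (3) implies, with an absolute constant $C_1$,

$$
\Big|\frac d{d\beta}\log\pi_j^\beta(r,R)\Big|\le C_1R\qquad(R\le R_0). \tag{4}
$$

Let $r\ge4$ and $R\ge2r$. Write $\mu$ for the torus measure and $A=A_j(0;r,R)$, so that $\frac d{d\beta}\mu(A)=\sum_e\mathrm{Cov}(\sigma_e,1_A)$. Fix an edge $e$ with an endpoint $v$. Define

$$
d=\min\{\max(|v|,r),R\},\qquad t=\max\{1,\min(u,\mathrm{dist}(v,\partial\Lambda_r\cup\partial\Lambda_R))\},
$$

where $u$ is the largest power of 2 not exceeding $\max(1,d/16)$. We claim that

$$
|\mathrm{Cov}(\sigma_e,1_A)|\le C\mu(A)\,(tu)^{-1/2}. \tag{5}
$$

This is trivial for $u<4$. Otherwise, let $\mathcal F_s$ be generated by the spins outside the interior of $\Lambda_s(v)$. Lemma 3 allows us to apply Lemma 2. On $\mathrm{Piv}_s$, some change of the spins inside $\Lambda_s(v)$ alters $A$. This has three consequences.

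1. The events $A_j(0;r,d/4)$ and $A_j(0;2d,R)$ occur. Indeed, their annuli avoid $\Lambda_u(v)$ whenever the events are nontrivial.
2. The event $A_2(v;s,u)$ occurs. Otherwise no interface leaving $\Lambda_u(v)$ meets $\Lambda_s(v)$, before or after the change. Every crossing counted by $A$ leaves $\Lambda_u(v)$, so $A$ would be unaffected.
3. The event $A_4(v;s,t)$ occurs. Otherwise at most two arcs from $\partial\Lambda_t(v)$ reach $\Lambda_s(v)$. The pairing of the interface ends on $\partial\Lambda_t(v)$ is then unaffected by the change. The interior of $\Lambda_t(v)$ avoids $\partial\Lambda_r\cup\partial\Lambda_R$, so $A$ is unaffected too.

Apply (2) successively in $\Lambda_{2t}(v)$, $\Lambda_{2u}(v)$ and $\Lambda_{d/2}$, omitting certain events. By (3) and (K1), the two events in item 1 contribute at most $C\mu(A)$. We obtain

$$
\frac{\mu(\mathrm{Piv}_s)}{\mu(A)}\le
\begin{cases}
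C\pi_4(s,t)\,\pi_2(2t,u)\le C(s/t)^{3/2}(t/u)^{1/2},& s\le t,\\[2pt]
C\pi_2(s,u)\le C(s/u)^{1/2},& s>t.
\end{cases}
$$

Lemma 2 now gives (5).

Next, sum (5) over $e$. The edges with $t=u$ contribute at most $C\mu(A)\sum_v1/d\le CR\mu(A)$. Every other edge lies within distance $u$ of $\partial\Lambda_k$ for $k=r$ or $k=R$, and then $u\asymp k$. For each $k$, these edges contribute at most
$$C\mu(A)\,k\sum_{t\le k}(tk)^{-1/2}\le Ck\mu(A).$$
This proves (4).

Finally, (3) holds at $\beta_c$ and involves finitely many continuous functions of $\beta$. While it holds, (4) bounds the logarithms of the ratios by $C_1R_0(\beta-\beta_c)$. So (3) cannot fail for a first time as long as
$$R_0(\beta-\beta_c)\le\varepsilon:=\min\{\varepsilon_0,\ 1/(2C_1),\ 1/28\}.$$
Integrating (4) gives the proposition. ∎

**Moments.** We adapt the moment method used for percolation cluster volumes [17, 18].

Let $4\le r\le\rho\le\varepsilon\xi$, and let $S$ be a vertical strip with integer sides. For $z\in r\mathbb Z^2$ within distance $r$ of $S$, put $b(z)=\min\{\rho,\mathrm{dist}(z,S^c)\}$. Call $z$ **active** if $A_2(z;r,b(z))$ occurs.

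**Lemma 5.** *Consider any measure that is Gibbs inside $S$. Let $X$ be the number of active points in a fixed union $W$ of $M$ $\rho$-squares. For all $k\ge1$,*

$$
E[X^k]\le\big(C(M+k)\,m(r,\rho)\big)^k .
$$

*Proof.* Write $m=m(r,\rho)$ and $w(d)=\pi_2(r,d)$. By (K1),
$$w(d)\le C\pi_2(r,\rho)\big(\rho/\max(d,r)\big)^{2/3}\qquad(d\le\rho).$$
Since $2/3<1$ and $4/3<2$, summing over points of $r\mathbb Z^2$ gives

$$
\sum_{z\in W}w(b(z))\le CMm,\qquad
\sum_{|z'-z|\le\rho}w(|z'-z|)\le Cm,\qquad
\sum_{z\in W}\sum_{|z'-z|\le\rho}w(|z'-z|)^2\le CMm^2. \tag{6}
$$

Given $z_1,\dots,z_k$, put $d_i=\min\{b(z_i),\min_{j\ne i}|z_i-z_j|\}$. The boxes $\Lambda_{2d_i/5}(z_i)$ with $d_i\ge10r$ are disjoint and lie in $S$. By (2) and Proposition 4, all the points are active with probability at most $\prod_iCw(d_i)$.

Set $f(i)=0$ if $d_i=b(z_i)$. Otherwise let $f(i)$ be the least $j\ne i$ with $|z_i-z_j|=d_i$. Along a cycle of $f$ all the $d_i$ are equal, so $f(f(i))\le i$ on the cycle. Thus every cycle has length two. Each component of $f$ is therefore a tree attached to a root, meaning an index with $f(i)=0$, or to a two-cycle.

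For fixed $f$, sum out the leaves one at a time using the second bound in (6). Then use the first bound for roots and the third for two-cycles. The result is at most $(Cm)^kM^{\kappa(f)}$, where $\kappa(f)$ is the number of components.

It remains to check that $\sum_fM^{\kappa(f)}\le(2M+2k)^k$. Give each root one of $M$ labels, and give the larger index of each two-cycle one of $M$ other labels. Label every remaining index $i$ by $f(i)$, with a mark if $i$ lies on a two-cycle. These labels determine $f$, which proves the bound. ∎

## 3. Results

### a. Fractal dimension of the interface

Define

$$
\Phi(r)=\begin{cases}(N/\ell)\,m(r,\ell),&1\le r\le\ell,\\ N/r,&\ell\le r\le N.\end{cases}
$$

By (K1), $m(r,\ell)=(\ell/r)^{11/8+o(1)}$ as $\ell/r\to\infty$.

**Theorem.** *There are absolute constants $c,C>0$ such that, for all $\beta\ge\beta_c$, all $N\ge2$, all integers $1\le r\le N$ and all $t\ge C$,*

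$$
\mathbb P\big(t^{-1}\Phi(r)\le\mathcal N(r)\le t\,\Phi(r)\big)\ge1-Ce^{-ctN/\ell}.
$$

*In particular, $\mathbb E\,\mathcal N(r)\asymp\Phi(r)$.*

**Corollary.**

*(i) We have $\mathbb E|\gamma|\asymp N\ell\,\pi_2(1,\ell)$. As $T\uparrow T_c$, uniformly in $N\ge\xi$,*

$$
\mathbb E|\gamma|/N=(T_c-T)^{-3/8+o(1)} .
$$

*(ii) For $1\le r<R\le N$, let $\theta$ be the fraction of the interval $[\log r,\log R]$ that lies below $\log\xi$. As $R/r\to\infty$,*

$$
D(r,R):=\frac{\log(\mathcal N(r)/\mathcal N(R))}{\log(R/r)}=1+\frac38\,\theta+o(1)
$$

*in probability, uniformly in $T\le T_c$ and $N$.*

Part (i) is the case $r=1$ of the theorem. For (ii), take $t=\log(R/r)$ and use

$$
\frac{\Phi(r)}{\Phi(R)}=\frac Rr\Big(\frac{\min(R,\ell)}{\min(r,\ell)}\Big)^{3/8}(R/r)^{o(1)}.
$$

For example, if $T_c-T\asymp R^{-\theta}$ with $0\le\theta\le1$, then box counting on the scales from 1 to $R$ gives the dimension $1+3\theta/8$ in the limit.

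The proof of the theorem uses three lemmas. The first counts boxes at the correlation length.

**Lemma 6.** *For all $\beta\ge\beta_c$ and $t\ge C$, we have $\mathbb P(\mathcal N(\lceil\ell\rceil)\ge tN/\ell)\le e^{-ctN/\ell}$.*

*Proof.* We truncate the strip at heights $\pm H$ and prove bounds uniform in large $H$. Let $a$ and $b$ be the dual vertices next to the two ends of $\gamma$.

Suppose first that $\beta>\beta_c+1$, so that $\ell=1$. The ratio of the partition functions with and without a wall is the dual correlation $\langle\sigma_a\sigma_b\rangle$. By Griffiths' inequality it is at least $e^{-2\beta(N-1)}$. By Peierls' argument, $\gamma$ crosses exactly $k\ge N-1$ interior edges with probability at most
$$3^ke^{-2\beta(k-N+1)}\le3^ke^{-2(k-N+1)}.$$
Summing over $k$ proves the lemma in this case.

Now let $\beta\le\beta_c+1$. Let $\psi$ be the free FK measure with parameter $p^*$ on the dual rectangle. In the Edwards–Sokal coupling the dual configuration has law $\psi(\,\cdot\,|\,a\leftrightarrow b)$. Lattice edges crossed by $\gamma$ are closed, so $\gamma$ stays in the faces of the dual cluster $\mathcal C$ of $a$. It suffices to count the squares meeting $\mathcal C$. We take them of side $n=\lceil K\ell\rceil$, with $K$ a large constant, and use coordinates on the dual lattice with $a=0$.

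Call the square with corner $z$ **bad** if $\Lambda_n(z)\leftrightarrow\partial\Lambda_{2n}(z)$. Given all edges outside $\Lambda_{2n}(z)$, this has probability at most $Ce^{-cK}$:

- If $\ell=\xi$, this is (K5).
- If $\ell=N$, the path must cross at least $cK$ disjoint squares of the width of the strip vertically. By (K2), each is crossed with conditional probability at most $1-c$.

Let $\rho=\lfloor\ell/4\rfloor$. Let $E$ be the event that $a$ is connected to $\partial\Lambda_\rho(a)$ and $b$ is connected to $\partial\Lambda_\rho(b)$.

Suppose that $\mathcal C$ meets at least $M\ge C$ squares. Then all these squares are bad. They include a connected family of $M$ squares containing a fixed square at $a$, and there are at most $C^M$ such families. Each family has at least $M/25-C$ members whose boxes $\Lambda_{2n}(z)$ are disjoint and avoid $\Lambda_\rho(a)\cup\Lambda_\rho(b)$. Since $a\leftrightarrow b$ implies $E$, for large $K$ we get

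$$
\psi(a\leftrightarrow b,\ \mathcal C\text{ meets at least }M\text{ squares})\le e^{-M}\psi(E).
$$

For a lower bound on $\psi(a\leftrightarrow b)$, require the following crossings:

- left-right crossings of the whole rectangle in the height bands $[\rho/2,\rho]$ and $[-\rho,-\rho/2]$;
- vertical crossings of $[\rho/2,\rho]\times[-\rho,\rho]$ and of its mirror image at $b$.

By (K2) and FKG, these have joint probability at least $e^{-CN/\ell}$. Together with $E$ they connect $a$ to $b$. If $\ell$ is bounded, open the straight segment from $a$ to $b$ instead. In both cases FKG gives
$$\psi(a\leftrightarrow b)\ge e^{-CN/\ell}\psi(E).$$
The factor $\psi(E)$ cancels, so the conditional probability is at most $e^{-M+CN/\ell}$. This proves the lemma. ∎

The second lemma compares box counts at two scales.

**Lemma 7.** *For $4\le r\le\rho\le\varepsilon\xi$ and every integer $M\ge1$,*

$$
\mathbb P\big(\mathcal N(\rho)\le M,\ \mathcal N(r)\ge CM\,m(r,\rho)\big)\le e^{-M}.
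$$

*Proof.* If $\mathcal N(\rho)\le M$, then $\gamma$ lies in a connected family of $M$ $\rho$-squares containing a fixed square at its starting point. There are at most $e^{KM}$ such families, for an absolute integer $K$.

The corner of every $r$-square meeting $\gamma$ is active. It lies in the $\rho$-neighbourhood $W$ of the family, and $W$ consists of at most $9M$ squares. Apply Lemma 5 with $k=(K+1)M$ and Markov's inequality. The number of active points in $W$ is at least $CMm(r,\rho)$ with probability at most $e^{-(K+1)M}$. A union bound finishes the proof. ∎

The third lemma bounds the length from below. It combines exploration by slices, as in [11], with arm extension, as in [10].

**Lemma 8.** *For $4\le n\le\min(\varepsilon\xi,N/28)$,*

$$
\mathbb P\big(\mathcal N(4)\le c\,(N/n)\,m(4,n)\big)\le e^{-cN/n}.
$$

*Proof.* For bounded $n$ this follows from $\mathcal N(4)\ge N/4$. Let $n$ be large and put $h=\lfloor\delta n\rfloor$, where $\delta<1/100$ is a small constant fixed in Step 1.

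*Step 1: an arc with an accessible end.* Work on the torus of side $8n$. Choose $O(1/\delta)$ lattice points $v\in\partial\Lambda_n$ so that every point of $\partial\Lambda_n$ is within distance $h$ of one on the same side. By (2), Proposition 4 and (K1), the probability that $A_2(0;4,n)$ occurs together with some $A_4(v;10h,n/2)$ is at most

$$
C\delta^{-1}\,\pi_2(4,n/8)\,\pi_4(10h,n/2)\le C\delta\,\pi_2(4,n).
$$

Fix $\delta$ so that this is at most $\frac12\pi_2^\beta(4,n)$.

By the pigeonhole principle and the lattice symmetries, there are an edge $e\subset\partial\Lambda_4$ and a point $v$ on the left side of $\Lambda_n$ for which the following event $G$ has probability at least $c\,\pi_2(4,n)$.

- The interface arc $\eta$ that leaves $\Lambda_4$ through $e$ reaches $\partial\Lambda_n$ before returning to $\Lambda_4$. It does so at a point $y$ of the left side with $|y-v|\le h$.
- When run from $y$, the arc $\eta$ has the $+$ spins on its left.
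- The arc $\eta$ crosses the annulus between $\partial\Lambda_{10h}(v)$ and $\partial\Lambda_{n/2}(v)$ only once.

For the last condition, note that more than one crossing means at least three. By parity, this would imply $A_4(v;10h,n/2)$. The event $G$ depends only on $\eta$. Write $G_z$ for its translate by $z$.

*Step 2: attaching the arc to the wall.* Let $\tau_i$ be the first time that $\gamma$ hits the line $L_i=\{7ni\}\times\mathbb R$, for $1\le i\le\lfloor N/7n\rfloor-1$. Condition on $\Gamma_1=\gamma[0,\tau_i]$, and let $x$ be its tip. This fixes exactly the spins at the ends of the edges crossed by $\Gamma_1$. We call these vertices **revealed**. None of them lies to the right of $L_i$. Put

$$
Z=\{z\in4\mathbb Z^2:\ 3n\le z_1-x_1\le4n,\ |z_2+v_2-x_2|\le h\}.
$$

Then $|Z|\asymp n^2$. By Lemma 1, $\mathbb P(G_z|\Gamma_1)\ge c\,\pi_2(4,n)$ for $z\in Z$.

Condition further on an arc $\eta$ realizing $G_z$, which reveals its adjacent vertices too, and let $y$ be its outer end. We claim that, with conditional probability at least $c$, the wall crosses $z+e$ between times $\tau_i$ and $\tau_{i+1}$.

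Let $\eta'$ be the part of $\eta$ from $y$ to its first visit to $\partial\Lambda_{n/2}(z+v)$. By the last condition in $G$, it contains $\eta\cap\Lambda_{10h}(z+v)$. Form a simple curve $\Gamma$ across the strip by following, in order:

1. the curve $\Gamma_1$;
2. the segment $[x,y]$;
3. the arc $\eta'$;
4. the right half of $\partial\Lambda_{n/2}(z+v)$ to the midpoint of its right side, and then a horizontal line.

The curve $\Gamma$ cuts the strip into an upper part $U^+$ and a lower part $U^-$. Define

$$
Q_k=[x_1-kh,\ y_1+kh]\times[\lfloor x_2\rfloor-kh,\ \lfloor x_2\rfloor+kh],
$$

and let $B$ be the rectangular annulus between $\partial Q_3$ and $\partial Q_4$. It surrounds $[x,y]$ and stays away from pieces 2 and 4 of $\Gamma$. Its points within distance 1 of $\Lambda_n(z)$ lie in $\Lambda_{6h}(z+v)$. So every revealed vertex of $B$ is adjacent to $\Gamma_1$ or to $\eta'$. It is therefore $+$ if it lies in $U^+$, and $-$ if it lies in $U^-$.

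Under $\mu_B^-$, a nearest-neighbour $+$ circuit surrounds $Q_3$ with probability at least $c$. To see this, use (K2) in three concentric sub-annuli to obtain an open circuit between two dual circuits. The cluster of the open circuit receives the sign $+$ with probability $1/2$.

Let $V^+$ be the set of unrevealed vertices of $U^+$ in the interior of $B$. Condition on all spins outside $V^+$. No lattice edge joins $V^+$ to $U^-$, because both ends of such an edge would be revealed. So every neighbour of $V^+$ in the interior of $B$ either belongs to $V^+$ or is a revealed $+$ vertex.

Consider the configuration equal to $\sigma$ on $V^+$ and to $+$ on the rest of the interior of $B$. By the preceding paragraph and FKG, it dominates $\mu_B^-$. It thus contains a $+$ circuit around $Q_3$ with probability at least $c$.

This circuit meets $U^+$ in disjoint crosscuts whose ends lie on $\Gamma_1\cup\eta'$. One crosscut must join $\Gamma_1$ to $\eta'$. Otherwise none would separate $[x,y]$ from the top of $U^+$, although the circuit surrounds $[x,y]$. All vertices of this crosscut are $+$ in $\sigma$ itself.

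The same argument in $U^-$ gives, conditionally on the $+$ path, a $-$ path from $\Gamma_1$ to $\eta'$ with probability at least $c$.

Suppose that both paths exist. Extend them along the revealed vertices of $\Gamma_1$ and $\eta$. In the triangulation we obtain a $+$ path from $(0,1)$ to one end of $z+e$, and a $-$ path from $(0,0)$ to the other end. Both lie to the left of $L_{i+1}$. Together with $z+e$ and the edge from $(0,0)$ to $(0,1)$, they enclose a region that $\gamma$ enters at its start. The wall can leave this region only through $z+e$. This proves the claim.

*Step 3: summing over slices.* Let $Y_i$ be the number of $z\in Z$ for which $\gamma$ crosses $z+e$ between $\tau_i$ and $\tau_{i+1}$. Step 2 gives
$$\mathbb E[Y_i|\Gamma_1]\ge c\,m(4,n).$$
Each point counted by $Y_i$ is active in the strip between $L_i$ and $L_{i+1}$, with $r=4$ and $\rho=n$. So Lemma 5 gives
$$\mathbb E[Y_i^2|\Gamma_1]\le C\,m(4,n)^2.$$
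By the Paley–Zygmund inequality, $Y_i\ge c\,m(4,n)$ with conditional probability at least $c$.

The variable $Y_i$ is determined by $\gamma[0,\tau_{i+1}]$. The number of successful slices therefore dominates a binomial variable with at least $N/14n$ trials and success probability $c$. Since $\sum_iY_i\le|\gamma|\le C\mathcal N(4)$, the binomial lower tail bound proves the lemma. ∎

**Proof of the Theorem.** We use two deterministic bounds:

$$
\mathcal N(r)\ge N/r,\qquad \mathcal N(r)\le C\big(1+s\,\mathcal N(s)/r\big)\quad(r\ge s). \tag{7}
$$

For the second, traverse a spanning tree of the $s$-squares meeting $\gamma$. Each stretch of $r/s$ steps meets a bounded number of $r$-squares.

Box counts at comparable scales are comparable. Hence (7) and Lemma 6 prove the theorem when $\ell$ is bounded. Otherwise put $\rho=\lfloor\varepsilon\ell\rfloor\ge4$. We may assume $r\ge4$.

*Upper bound.* By Lemma 6, $\mathcal N(\rho)\le M:=\lceil CtN/\ell\rceil$ except with probability $e^{-ctN/\ell}$. For $r\ge\rho$ apply (7), and for $r<\rho$ apply Lemma 7. In both cases $\mathcal N(r)\le Ct\,\Phi(r)$ except with probability $Ce^{-ctN/\ell}$. Rescaling $t$ gives the upper bound.

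*Lower bound.* Put $n=\lfloor\rho/t\rfloor$. If $r>n$, then (1) gives $\Phi(r)\le Ct^{1/2}N/r$, and (7) suffices.

If $r\le n$, put $M=\lfloor c_1(N/n)m(r,n)\rfloor$ with $c_1$ small. By Lemma 8 and (1), except with probability $e^{-cN/n}$,

$$
\mathcal N(4)\ge c\,(N/n)\,m(4,n)\ge CM\,m(4,r).
$$

Apply Lemma 7 to the pair of scales $(4,r)$. It shows that $\mathcal N(r)>M$, except with further probability $e^{-M}\le Ce^{-cN/n}$. (If $M=0$ there is nothing to prove.) By (1),

$$
\mathcal N(r)\ge c_1\frac Nn\,m(r,n)\ge c\,\Phi(r)\Big(\frac n\ell\Big)^{1/2}\ge c\,t^{-1/2}\Phi(r)\ge\frac{\Phi(r)}t
$$

for large $t$. Since $N/n\ge tN/\ell$, the failure probability is as stated. Integrating the tails gives $\mathbb E\,\mathcal N(r)\asymp\Phi(r)$. ∎

### b. Wall thickness

Let $\lambda$ be the number of lattice rows visited by $\gamma$. The theorem implies

$$
\mathbb P(\lambda\ge c\ell)\ge1-Ce^{-cN/\ell}.
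$$

To prove this, take $r=\lfloor\delta\ell\rfloor$. If $r=0$ the claim is trivial. If $r\ge1$ and $\lambda\le r$, then $\mathcal N(r)\le CN/r$. On the other hand, the theorem and (1) give $\mathcal N(r)\ge c\,\delta^{-1/3}N/r$ with the stated probability. These two bounds are incompatible when $\delta$ is a small constant.

So for $N\gg\xi$ an instantaneous wall spans at least $c(T_c-T)^{-1}$ rows. This grows faster than the $(T_c-T)^{-1/4}$ law fitted in [1] to the thickness of the row-averaged profile. It is only a lower bound, since at fixed $T$ the span also grows like $\sqrt N$ [7].

## 4. Conclusions

For every $T\le T_c$, the box counts of the nearest-neighbour Ising wall are determined up to constants by the correlation length and the critical two-arm probability. The temperature-dependent dimension seen in [1] is explained as a weighted mean of $11/8$ and $1$. The weight of $11/8$ is the logarithmic fraction of the measured scales that lie below $\xi$. For large windows the dimension is thus linear in $\log(T_c-T)$ and reaches $11/8$ at $T_c$.

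The result has three limitations. The constants are not explicit, so it does not predict the slope in a fixed window such as 1 to 100. The $o(1)$ in the exponents is inherited from the critical estimate (K1). Finally, the proof uses planarity and does not cover the next-nearest-neighbour model also simulated in [1]. For weak couplings of that kind, convergence to $\mathrm{SLE}_3$ at criticality is the subject of the preprint [19]. Extending the present law to them would require near-critical estimates that we have not proved.
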